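\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cbF}{\overline{\mathbb{F}}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Gad}{\overline{G}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cInd}{c-Ind}

\title{Mod~$p$ Bernstein centres and characters of congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that only scalars lie in the centre of the category of smooth mod~$p$ representations of a split reductive $p$-adic group with a given central character.
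The proof deforms a character of a congruence subgroup over a local ring and computes the intertwining of the deformation.
\end{abstract}

\maketitle

\section{Introduction.}
Throughout, $F$ denotes a finite extension of~$\bQ_p$, $\mO$ its ring of integers and~$\varpi$ a uniformizer.
We consider a split connected reductive group~$G$ over~$\mO$ with centre~$Z$, and the letters~$G$ and~$Z$ also stand for~$G(F)$ and~$Z(F)$.
Given a smooth character $\zeta: Z \to \cbF_p^\times$, let $\Rep_\zeta(G)$ be the category of smooth $\cbF_p[G]$-representations on which~$Z$ acts through~$\zeta$.
Its centre~$\mZ$ is the ring of natural endomorphisms of the identity functor.

\begin{thm}\label{main}
The natural map $\cbF_p \to \mZ$ is an isomorphism.
In particular, $\mZ$ is local with residue field~$\cbF_p$, and its maximal ideal, being zero, acts locally nilpotently on every object of~$\Rep_\zeta(G)$.
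\end{thm}

\subsection{The work of Dotto and of Ardakov and Schneider.}
For semisimple~$G$ with connected Dynkin diagram, the second sentence of theorem~\ref{main} (without the vanishing of the maximal ideal) is the main theorem of Dotto~\cite{Dotto}.
His proof uses the mod~$p$ Satake transform, change of weight, and the projective modules and blocks of finite groups of Lie type.

Ardakov and Schneider~\cite[Theorem~1.1]{AS} determine the centre of the category of all smooth mod~$p$ representations of any locally pro-$p$ group without proper open centralizers.
Their result covers many more groups than ours, and it contains theorem~\ref{main} when~$G$ is adjoint.
They apply a Mackey decomposition to the bi-equivariant endomorphisms of~$C_c^\infty(G)$, describe the invariants of a pro-$p$ group in a profinite permutation module, and show that connected algebraic groups satisfy the hypothesis on centralizers.

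The contribution of this note is the proof, which uses none of these tools.
It is a computation with the group algebra of one finite abelian $p$-group, and it occupies section~\ref{proof}.
The idea of constraining a Hecke operator by lifting it to a projective envelope is Dotto's~\cite[Section~3]{Dotto}.
We apply it to a deep congruence subgroup instead of a maximal compact one.
The envelope is then a commutative local ring, so the classical intertwining argument for compactly induced characters (see~\cite[Section~11]{BH}) becomes available.
A related result is Bodon's theorem~\cite{Bodon} that the degree zero part of the centre of the pro-$p$ Iwahori $\operatorname{Ext}$-algebra comes from~$Z$; see the introduction of~\cite{SS}.

\subsection{Remarks on our assumptions.}
There is no condition on~$p$ or on the Dynkin diagram, and~$G$ need not be semisimple.
The characteristic of the coefficients enters only through the fact that the group algebra of a finite abelian $p$-group is local.

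\subsection{The case of~$\GL_2(\bQ_p)$.}
Here is an outline of the argument for this group.
A nonzero smooth vector is an eigenvector for $H = Z \cdot (1 + p^n M_2(\bZ_p))$ once~$n$ is large, say with character~$\eta$.
So the task is to show that~$\mZ$ acts on~$\cInd_H^G \eta$ by Hecke operators supported on~$H$.
The group~$H$ maps onto the abelian $p$-group $Q = M_2(\bZ/p^n)/\text{scalars}$, by sending $z(1+p^nX)$ to~$X$.
Multiplying~$\eta$ by the tautological character $H \to \cbF_p[Q]^\times$ gives a character~$\chi$ which deforms~$\eta$.
A Hecke operator that comes from~$\mZ$ lifts to~$\cInd_H^G \chi$, and its nonzero values lift to units of~$\cbF_p[Q]$.
Every~$g$ in its support must therefore intertwine~$\chi$, and this forces $g \in H$.
For instance, $\left(\begin{smallmatrix} p & 0 \\ 0 & 1 \end{smallmatrix}\right)$ is excluded because it conjugates $\left(\begin{smallmatrix} 1 & p^{2n-1} \\ 0 & 1 \end{smallmatrix}\right)$, whose image in~$Q$ is nontrivial, to an element of~$H$ whose image is trivial.

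\section{Preliminaries.}
This section fixes notation and recalls standard facts.

\subsection{Compact induction.}\label{induction}
Let $H \subset G$ be an open subgroup containing~$Z$, let~$A$ be a commutative $\cbF_p$-algebra, and let $\chi: H \to A^\times$ be a smooth character extending~$\zeta$.
Then $\cInd_H^G \chi$ is the space of functions $f: G \to A$ that are supported on finitely many cosets~$Hx$ and satisfy $f(hx) = \chi(h)f(x)$ for $h \in H$ and $x \in G$.
Right translation makes it an object of~$\Rep_\zeta(G)$, and multiplication by any element of~$A$ is an endomorphism of this object.
The function~$e_\chi$ equal to~$\chi$ on~$H$ and to zero elsewhere satisfies $h e_\chi = \chi(h) e_\chi$ for $h \in H$.

If $A = \cbF_p$ and~$H$ acts through~$\chi$ on a vector~$v$ of a representation~$\pi$, then $f \mapsto \sum_{x \in H \backslash G} f(x)x^{-1}v$ is a $G$-linear map $\cInd_H^G \chi \to \pi$ sending~$e_\chi$ to~$v$.

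\subsection{The adjoint group.}\label{adjoint}
Let $\Gad = G/Z$, a split reductive $\mO$-group with trivial centre, and let~$\fg$ be the Lie algebra of~$\Gad$ over~$\mO$.
The map $G(F) \to \Gad(F)$, written $g \mapsto \bar g$, has kernel~$Z(F)$.
It is open, because it is surjective on Lie algebras.
The kernel of the adjoint representation of a reductive group scheme is its centre~\cite[Proposition~3.3.8]{Conrad}, so
\begin{equation}\label{faithful}
\Ad: \Gad(\mO/\varpi^n) \to \Aut(\fg/\varpi^n\fg) \text{ is injective for all } n \geq 1.
\end{equation}

\subsection{Congruence subgroups.}
Put $K = \Gad(\mO)$ and $K_n = \ker(K \to \Gad(\mO/\varpi^n))$ for $n \geq 1$.
These subgroups are normal in~$K$ and form a basis of neighbourhoods of the identity in~$\Gad(F)$.
Since~$\Gad$ is smooth, $K_n/K_{2n}$ is the kernel of $\Gad(\mO/\varpi^{2n}) \to \Gad(\mO/\varpi^n)$.
The ideal $\varpi^n\mO/\varpi^{2n}\mO$ has square zero, so we get an isomorphism of groups
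\begin{equation}\label{graded}
K_n/K_{2n} \cong \fg/\varpi^n\fg
\end{equation}
under which conjugation by~$K$ becomes the adjoint action.

\subsection{Cartan decomposition.}\label{cartan}
Let~$T$ be a split maximal torus of~$\Gad$ over~$\mO$.
Then $\Gad(F) = K\,T(F)\,K$ by~\cite[3.3.3]{Tits}.
Each root~$\alpha$ has a root subgroup $x_\alpha: \mathbb{G}_a \to \Gad$, which is a closed immersion over~$\mO$ satisfying $t x_\alpha(a) t^{-1} = x_\alpha(\alpha(t)a)$.
Thus, for $a \in \mO$, we have $x_\alpha(a) \in K_n$ if and only if $a \in \varpi^n\mO$.
The roots generate the character group of~$T$ and come in opposite pairs, so if $t \in T(F)$ is not in~$K$ then $\alpha(t) \in \varpi\mO$ for some root~$\alpha$.

\section{Proof of the main theorem.}\label{proof}
We first compute the intertwining of the quotient map $K_n \to K_n/K_{2n}$, and then use it to bound the support of a central element.

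\begin{lemma}\label{intertwining}
Let $n \geq 1$ and $g \in \Gad(F)$.
Suppose that~$h$ and~$ghg^{-1}$ have the same image in $K_n/K_{2n}$ for every $h \in K_n \cap g^{-1}K_n g$.
Then $g \in K_n$.
\end{lemma}
\begin{proof}
Write $g = k_1 t k_2$ with $k_1, k_2 \in K$ and $t \in T(F)$.
If $t \notin K$, choose a root~$\alpha$ with $\alpha(t) \in \varpi\mO$.
Then
\[
h = k_2^{-1}\, x_\alpha(\varpi^{2n-1})\, k_2 \in K_n \smallsetminus K_{2n}
\qquad\text{and}\qquad
ghg^{-1} = k_1\, x_\alpha(\alpha(t)\varpi^{2n-1})\, k_1^{-1} \in K_{2n},
\]
contrary to the hypothesis.
So $g \in K$, and the hypothesis says that~$g$ acts trivially on~$K_n/K_{2n}$.
By~\eqref{graded} and~\eqref{faithful}, the image of~$g$ in $\Gad(\mO/\varpi^n)$ is trivial.
\end{proof}

\begin{pp}\label{support}
Let $n \geq 1$, let $H \subset G$ be the preimage of~$K_n$, and assume that $H \to K_n$ is surjective.
Let $\eta: H \to \cbF_p^\times$ be a smooth character extending~$\zeta$.
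Then $\theta e_\eta$ is a scalar multiple of~$e_\eta$ for every $\theta \in \mZ$.
\end{pp}
\begin{proof}
Let $A = \cbF_p[K_n/K_{2n}]$, with augmentation $\varepsilon: A \to \cbF_p$.
By~\eqref{graded}, $K_n/K_{2n}$ is a finite abelian $p$-group, so~$A$ is a commutative local ring with maximal ideal~$\ker \varepsilon$.
Writing~$[\bar h]$ for the image of $h \in H$ in~$K_n/K_{2n}$, define
\[
\chi: H \to A^\times, \qquad \chi(h) = \eta(h)[\bar h].
\]
This is a smooth character extending~$\zeta$.
Put $f = \theta e_\chi \in \cInd_H^G \chi$.

We apply the naturality of~$\theta$ twice.
First, composition with~$\varepsilon$ is a $G$-linear map $\cInd_H^G \chi \to \cInd_H^G \eta$ sending~$e_\chi$ to~$e_\eta$, so $\varepsilon \circ f = \theta e_\eta$.
Second, $\theta$ commutes with multiplication by~$A$, so $hf = \theta(\chi(h)e_\chi) = \chi(h) f$ for $h \in H$.
For $g \in G$ and $h \in H \cap g^{-1}Hg$, it follows that
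\[
\chi(h) f(g) = f(gh) = f(ghg^{-1} \cdot g) = \chi(ghg^{-1}) f(g).
\]

Now suppose that $(\theta e_\eta)(g) \neq 0$.
Then~$f(g)$ is a unit of~$A$, so $\chi(h) = \chi(ghg^{-1})$ for all $h \in H \cap g^{-1}Hg$.
Distinct group elements are linearly independent in~$A$, hence $[\bar h] = [\bar g \bar h \bar g^{-1}]$.
Since~$H$ is the preimage of~$K_n$ and maps onto it, every element of $K_n \cap \bar g^{-1} K_n \bar g$ is such an~$\bar h$.
Lemma~\ref{intertwining} gives $\bar g \in K_n$, that is, $g \in H$.
Thus $\theta e_\eta$ is supported on~$H$, which makes it a multiple of~$e_\eta$.
\end{proof}

\subsection{End of proof.}
Let $\theta \in \mZ$, and let~$v$ be a nonzero vector in an object~$\pi$ of~$\Rep_\zeta(G)$.
The stabilizer~$V$ of~$v$ is open, so its image in~$\Gad(F)$ contains some~$K_n$ by section~\ref{adjoint}.
The preimage~$H$ of~$K_n$ then maps onto~$K_n$ and is contained in~$ZV$.
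Hence~$H$ acts on~$v$ through a smooth character~$\eta$ extending~$\zeta$.
Applying the map $\cInd_H^G \eta \to \pi$ of section~\ref{induction} to the conclusion of proposition~\ref{support}, we find that~$v$ is an eigenvector of~$\theta$.

If $v' \in \pi'$ is another nonzero vector, then $(v, v') \in \pi \oplus \pi'$ is also an eigenvector, so~$v$ and~$v'$ have the same eigenvalue.
Therefore~$\theta$ is a scalar, and $\cbF_p \to \mZ$ is surjective.
It is injective because the category is nonzero: if~$U$ is a compact open subgroup of~$G$ with~$\zeta$ trivial on $Z \cap U$, we can extend~$\zeta$ trivially across~$U$ and form $\cInd_{ZU}^G \zeta$.
This proves theorem~\ref{main}. \qed

\end{document}
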